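\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\J}{\mathscr J}
\newcommand{\de}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\LA}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ho}{\mathring H^1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Criterion for the functional dissipativity of systems of two equations and of the Lam\'e operator with measurable coefficients}
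\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Cialdea and Maz'ya found an algebraic condition which is necessary for the $L^p$-dissipativity, and more generally for the functional dissipativity, of a system $\de_h(\A^{hk}\de_k)$. We determine when it is sufficient. For $p\ne2$, it is sufficient for all systems of $m$ real equations in $\R^N$ with constant coefficients if and only if $m\le2$ or $N=1$. For $m=2$ the strict condition remains sufficient when the coefficients have small mean oscillation. For $N=m=2$ we remove all smallness assumptions and characterize the sets of materials whose composites are all dissipative. For the planar Lam\'e operator this gives an explicit two-point inequality. We also show that the known planar criterion is false for complex valued displacements.

\section{Introduction}

The elastic moduli of a composite jump across the interfaces between its constituents. Usually the constituents are known and their arrangement is not. One therefore wants estimates for the Lam\'e operator
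\begin{equation}\label{lame}
Eu=\nabla\cdot\big(\la(x)\dive u\,I+\mu(x)(\nabla u+(\nabla u)^T)\big)
\end{equation}
that depend only on the values taken by $\la$ and $\mu$. The present paper studies this question for dissipativity, within a general theory of systems of two equations.

Let $A=\de_h(\A^{hk}(x)\de_k)$, where the $\A^{hk}$ are real $m\times m$ matrices with entries in $L^\infty(\Om)$, $\Om\subset\R^N$. A complex system is regarded as a real one of twice the size. Following Cialdea and Maz'ya \cite{CM21,CML}, we call $A$ functional dissipative, or $L^\Phi$-dissipative, with respect to a positive function $\vf$ if
\begin{equation}\label{def}
\int_\Om\lan\A^{hk}\de_ku,\de_h(\vf(|u|)u)\ran\,dx\ge\kappa\int_\Om|\nabla(\sqrt{\vf(|u|)}\,u)|^2dx
\end{equation}
holds with $\kappa=0$ whenever $u$ and $\vf(|u|)u$ belong to $[\Ho(\Om)]^m$. It is strictly dissipative if \eqref{def} holds with some $\kappa>0$. Here $\Phi(s)=\int_0^s\sigma\vf(\sigma)\,d\sigma$, and \eqref{def} expresses the decay of $\int\Phi(|u|)$ along solutions of $u'=Au$. The choice $\vf(s)=s^{p-2}$ gives $L^p$-dissipativity, which is closely related to the $p$-ellipticity of \cite{CD,DP}.

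Define $\LA$ by
\[
\LA\big(s\sqrt{\vf(s)}\big)=-\frac{s\vf'(s)}{s\vf'(s)+2\vf(s)} .
\]
Let $I_\vf$ be the closure of its range and put $\LA_\infty=\sup|\LA|$. In the $L^p$ case $I_\vf=\{2/p-1\}$. With $S(\xi)=\A^{hk}\xi_h\xi_k$, consider the algebraic condition
\begin{equation}\label{alg}
\big\lan S(\xi)(\eta+\ell\lan\eta,\om\ran\om),\ \eta-\ell\lan\eta,\om\ran\om\big\ran\ge\kappa|\xi|^2|\eta|^2
\end{equation}
for all $\xi\in\R^N$, $\eta,\om\in\R^m$, $|\om|=1$, and $\ell\in I_\vf$. Its necessity was found by Cialdea and Maz'ya in the plane \cite{CM06,CML}. Dindo\v s, Li and Pipher \cite{DLP} proved it for $L^p$ in any dimension, and called \eqref{alg} Legendre--Hadamard $p$-ellipticity.

For $p=2$ and constant coefficients the converse follows from Plancherel's theorem. For $p\neq2$ it was proved for special classes: one complex equation \cite{CM05}, systems without mixed derivatives, and planar isotropic elasticity \cite{CM06}; see also the survey \cite{CMS}. For variable Lam\'e parameters, the main theorem of \cite{CML} states that the planar operator \eqref{lame} is strictly dissipative if and only if
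\begin{equation}\label{one}
\LA_\infty^2<1-\esssup_{x\in\Om}\Big(\frac{\la+\mu}{\la+3\mu}\Big)^2 .
\end{equation}
That theorem assumes that $\mu^2/(\la+3\mu)$ is small in BMO, and that $|s\vf'(s)/\vf(s)|$ is nondecreasing. A related planar criterion in \cite{DLP} concerns an operator modified by first order terms.

We answer two questions left by these works. The first is when \eqref{alg} is a criterion.

\medskip
\emph{For $m=2$ and constant coefficients, \eqref{alg} is equivalent to \eqref{def}, for every $N$ and every $\vf$. For $N\ge2$, $m\ge3$ and every $p\ne2$, there is a system with constant coefficients which satisfies \eqref{alg} strictly and is not $L^p$-dissipative.}
\medskip

These are Theorems \ref{th:two} and \ref{th:three}. The first of them also covers coefficients with small mean oscillation, and it includes all homogeneous anisotropic planar materials.

The second question is what happens when the oscillation is not small. Theorem \ref{th:plane} gives the exact answer for arbitrary sets of coefficients when $N=m=2$. For elasticity it reads as follows. Let $K$ be a compact set of pairs $(\la,\mu)$ with $\mu>0$ and $\la+\mu\ge0$, and put $\mu_+=\max_K\mu$.

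\medskip
\emph{All planar operators \eqref{lame} with measurable coefficients taking values in $K$ are $L^\Phi$-dissipative if and only if}
\begin{equation}\label{twopt}
\LA_\infty^2\le1-\max_{(\la,\mu)\in K}\Big(\frac{\la+\mu_+}{\la+2\mu+\mu_+}\Big)^2 .
\end{equation}

When \eqref{twopt} fails, a laminate of two materials is not dissipative. In particular, the BMO hypothesis of \cite{CML} cannot be dropped. For a random checkerboard, \eqref{twopt} is almost surely necessary and sufficient for the individual operator.

These statements concern real displacements. The spaces in \cite{CML} consist of complex valued functions, but sufficiency is proved there by a computation with real ones. Theorem \ref{th:complex} shows that the difference matters: for complex displacements \eqref{one} is not sufficient, even with constant coefficients.

Adding minors of $\nabla u$ to a quadratic form is the translation method of the theory of composites \cite{Milton}. It was applied to the Lam\'e operator in \cite{CM06,CML,DLP}. Our observation is that, for two components, the coefficients of the minors may depend on the unknown function. Such expressions are classical null Lagrangians \cite{OS}, and this freedom lets us use Terpstra's theorem separately at each value of the function. The use of BMO follows \cite{CML}. The loss of coercivity in laminates, for $p=2$, goes back to Le Dret \cite{LD}; see also \cite{Gut}. The counterexample with three resonant waves borrows an idea of \v Sver\'ak \cite{Sv}.

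We do not determine the exact range of $p$ for the three-dimensional Lam\'e operator \cite[Problem 43]{Maz}, nor for complex planar displacements. For one prescribed coefficient field, \eqref{twopt} is sufficient but need not be necessary.

Section \ref{s2} collects known facts. Section \ref{s3} treats systems of two equations, and Section \ref{s4} treats measurable coefficients in the plane. Section \ref{s5} is devoted to elasticity, and Section \ref{s6} to the counterexamples. Two applications are given in Section \ref{s7}.

\section{Preliminaries}\label{s2}

Throughout, $\Om$ is a nonempty open set, and $\vf\in C^1((0,\infty))$ is a positive function satisfying the standing assumptions of \cite{CM21,CML}:
\begin{itemize}
\item $(s\vf(s))'>0$, and $s\vf(s)$ maps $(0,\infty)$ onto itself;
\item near $0$, $(s\vf(s))'$ is comparable to $s^r$ for some $r>-1$; if $r=0$, then $\vf$ has a finite positive limit at $0$ and $s\vf'(s)\to0$;
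\item $\vf'$ does not change sign for large $s$.
\end{itemize}
Then $\LA$ is continuous and $|\LA|<1$. We make no monotonicity assumption on $|s\vf'/\vf|$.

We view $\A=\{a^{hk}_{ij}\}$ as a linear map of $\R^{m\times N}$, $(\A F)_{ih}=a^{hk}_{ij}F_{jk}$, and call it a tensor. For a unit vector $\om\in\R^m$ put $P_\om=\om\otimes\om$ and
\[
Q_\A(\om,\ell;F)=\lan\A(F+\ell P_\om F),\,F-\ell P_\om F\ran .
\]
The left hand side of \eqref{alg} is $Q_\A(\om,\ell;\eta\otimes\xi)$. If $\A$ is symmetric, then
\begin{equation}\label{sym}
Q_\A(\om,\ell;F)=\lan\A F,F\ran-\ell^2\lan\A P_\om F,P_\om F\ran .
\end{equation}
For $v=\sqrt{\vf(|u|)}\,u$ the chain rule gives, where $u\ne0$,
\begin{equation}\label{chain}
\lan\A\nabla u,\nabla(\vf(|u|)u)\ran=Q_\A(v/|v|,\LA(|v|);\nabla v).
\end{equation}
Accordingly we set
\[
\J(v)=\int_{\{v\ne0\}}Q_{\A(x)}(v/|v|,\LA(|v|);\nabla v)\,dx .
\]

\begin{lemma}[{\cite[Lemmas 6 and 7]{CML}}]\label{le:red}
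Let $\kappa\ge0$. Inequality \eqref{def} holds for all admissible $u$ if and only if
\begin{equation}\label{D}
\J(v)\ge\kappa\int_\Om|\nabla v|^2dx\qquad\text{for all }v\in[\Ho(\Om)]^m .
\end{equation}
\end{lemma}

The proofs in \cite{CML} only multiply the functions by positive scalar factors and approximate them by smooth ones. They therefore apply to real valued functions, and they preserve $\kappa$.

For $F\in\R^{2\times N}$ let $M_{hk}(F)=F_{1h}F_{2k}-F_{1k}F_{2h}$.

\begin{lemma}[Terpstra \cite{Ter}; see {\cite[Theorem 5.25]{Dac}}]\label{le:ter}
If a real quadratic form $q$ on $\R^{2\times N}$ is nonnegative on matrices of rank one, there are $t_{hk}\in\R$ such that $q(F)+\sum_{h<k}t_{hk}M_{hk}(F)\ge0$ for all $F$.
\end{lemma}

For a bounded function $f$ on $\R^N$ and $0<\rho\le\infty$, let $[f]_\rho$ be the supremum of the mean oscillations of $f$ over balls of radius at most $\rho$. Thus $[f]_\infty$ is the BMO seminorm. We write
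\[
\{g_1,g_2\}_{hk}=\de_hg_1\de_kg_2-\de_kg_1\de_hg_2,
\]
and $\|\cdot\|$ denotes the $L^2$ norm.

\begin{lemma}\label{le:jac}
For $f\in L^\infty(\R^N)$ and $g_1,g_2\in H^1(\R^N)$,
\[
\Big|\int f\,\{g_1,g_2\}_{hk}\,dx\Big|\le C_N[f]_\rho\big(\|\nabla g_1\|+\rho^{-1}\|g_1\|\big)\|\nabla g_2\| .
\]
\end{lemma}
\begin{proof}
For $\rho=\infty$ this is the theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}, combined with the duality of $\mathcal H^1$ and BMO.

For finite $\rho$, mollify $f$ at scale $\rho/2$ to obtain $f_\rho$. The standard estimates for this mollification (cf.\ \cite{Sar}) are $[f-f_\rho]_\infty\le C[f]_\rho$ and $|\nabla f_\rho|\le C\rho^{-1}[f]_\rho$. Apply the first case to $f-f_\rho$, and use
\[
\int f_\rho\{g_1,g_2\}_{hk}\,dx=-\int g_1\{f_\rho,g_2\}_{hk}\,dx .\qedhere
\]
\end{proof}

The next fact was used in \cite{CM06}.

\begin{lemma}\label{le:kant}
Let $S$ be symmetric and positive definite, with extreme eigenvalues $\alpha$ and $\beta$. The expression $\lan S\eta,\eta\ran-\ell^2\lan S\om,\om\ran\lan\eta,\om\ran^2$ is nonnegative for all unit vectors $\eta,\om$ if and only if $\ell^2\le4\alpha\beta/(\alpha+\beta)^2$. It is always positive if and only if this inequality is strict.
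\end{lemma}
\begin{proof}
The maximum over $\eta$ of $\lan\eta,\om\ran^2/\lan S\eta,\eta\ran$ is $\lan S^{-1}\om,\om\ran$. By Kantorovich's inequality, the maximum over $\om$ of $\lan S\om,\om\ran\lan S^{-1}\om,\om\ran$ is $(\alpha+\beta)^2/(4\alpha\beta)$.
\end{proof}

\section{Necessary and sufficient conditions for systems of two equations}\label{s3}

We first prove necessity in the form we need. Here $N$ and $m$ are arbitrary.

\begin{lemma}\label{le:nec}
Suppose that $\J(v)\ge\kappa\|\nabla v\|^2-C\|v\|^2$ for all $v\in[\Ho(\Om)]^m$. Then $\A(x)$ satisfies \eqref{alg} for almost every $x\in\Om$.
\end{lemma}
\begin{proof}
Fix $\varrho>0$, $\om$, $\eta$ and $\xi\ne0$. Take $\chi,\zeta\in C_0^\infty(\Om)$ with $\zeta=1$ on the support of $\chi$, and put
\[
v_\ep=\varrho\,\zeta\,\om+\ep\,\chi\,\eta\sin(\xi\cdot x/\ep^2).
\]
On the support of $\chi$ we have $v_\ep\to\varrho\om$ uniformly, and everywhere
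\[
\ep\nabla v_\ep=\chi\cos(\xi\cdot x/\ep^2)\,\eta\otimes\xi+O(\ep).
\]
Multiply the assumed inequality by $\ep^2$ and let $\ep\to0$. Since $\cos^2(\xi\cdot x/\ep^2)$ tends weakly to $1/2$, we get
\[
\int_\Om\chi^2\big(Q_{\A(x)}(\om,\LA(\varrho);\eta\otimes\xi)-\kappa|\xi|^2|\eta|^2\big)\,dx\ge0 .
\]
As $\chi$ is arbitrary, the bracket is nonnegative almost everywhere. We conclude by taking a countable dense set of parameters and using continuity.
\end{proof}

The following Lemma is the point at which $m=2$ is essential.

\begin{lemma}\label{le:null}
Let $\tau\in C^1(S^1\times[-1,1])$. There is a constant $C_\tau$ such that
\[
\Big|\int_{\{v\ne0\}}f\,\tau(v/|v|,\LA(|v|))\,M_{hk}(\nabla v)\,dx\Big|
\le C_\tau[f]_\rho\big(\|\nabla v\|^2+\rho^{-2}\|v\|^2\big)
\]
for all $f\in L^\infty(\R^N)$, $v\in[H^1(\R^N)]^2$ and $0<\rho\le\infty$. In particular, the integral vanishes when $f$ is constant.
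\end{lemma}
\begin{proof}
For $y\in\R^2\setminus\{0\}$ put $b(y)=\tau(y/|y|,\LA(|y|))$ and
\[
\beta(y)=\frac1{|y|^2}\int_0^{|y|}\tau(y/|y|,\LA(\varrho))\,\varrho\,d\varrho .
\]
The function $\beta$ is $C^1$ away from the origin. In polar coordinates $(r,\theta)$, both $\beta$ and $\de_\theta\beta$ are bounded, and $r\de_r\beta=b-2\beta$. Hence the vector field $B(y)=\beta(y)y$, with $B(0)=0$, is Lipschitz on $\R^2$. Away from the origin it satisfies $\dive B=b$.

Let $w=B(v)$. Then $w\in[H^1(\R^N)]^2$, $|w|\le C|v|$ and $|\nabla w|\le C|\nabla v|$. On $\{v\ne0\}$ the chain rule gives
\[
\{w_1,v_2\}_{hk}+\{v_1,w_2\}_{hk}=(\dive B)(v)\,\{v_1,v_2\}_{hk}=b(v)\,M_{hk}(\nabla v).
\]
The left hand side vanishes almost everywhere on $\{v=0\}$. Now apply Lemma \ref{le:jac} to its two terms.
\end{proof}

\begin{theorem}\label{th:est}
Let $m=2$, and let $K$ be a compact set of tensors satisfying \eqref{alg} with a constant $\kappa\ge0$. For every $\ep>0$ there is $C=C(N,K,\vf,\ep)$ such that
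\begin{equation}\label{est}
\J(v)\ge(\kappa-\ep)\|\nabla v\|^2-C[\A]_\rho\big(\|\nabla v\|^2+\rho^{-2}\|v\|^2\big)
\end{equation}
for every measurable $\A:\R^N\to K$, every $v\in[H^1(\R^N)]^2$ and every $0<\rho\le\infty$.
\end{theorem}
\begin{proof}
The form $Q_\A(\om,\ell;\cdot)$ depends uniformly continuously on $(\A,\om,\ell)\in K\times S^1\times I_\vf$. Choose a finite partition of unity $\{\chi_i\}$ on $K$ by Lipschitz functions, and a finite partition of unity $\{\tau_j\}$ on $S^1\times I_\vf$ by functions in $C^1(S^1\times[-1,1])$. Take the supports so small that $Q_\A(\om,\ell;F)$ varies by at most $\ep|F|^2$ on the support of each product $\chi_i\tau_j$.

Pick one point in each such support, and apply Lemma \ref{le:ter} there to $Q-\kappa|F|^2$. We obtain numbers $t^{ij}_{hk}$ such that, on the whole support,
\[
Q_\A(\om,\ell;F)+\sum_{h<k}t^{ij}_{hk}M_{hk}(F)\ge(\kappa-\ep)|F|^2 .
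\]
Multiply by $\chi_i(\A)\tau_j(\om,\ell)$ and sum. Then substitute $\A=\A(x)$, $\om=v/|v|$, $\ell=\LA(|v|)$, $F=\nabla v$, and integrate over $\{v\ne0\}$:
\[
\J(v)\ge(\kappa-\ep)\|\nabla v\|^2-\sum_{i,j}\sum_{h<k}t^{ij}_{hk}\int_{\{v\ne0\}}\chi_i(\A(x))\,\tau_j(v/|v|,\LA(|v|))\,M_{hk}(\nabla v)\,dx .
\]
Since $\chi_i$ is Lipschitz, $[\chi_i(\A)]_\rho\le C[\A]_\rho$. Lemma \ref{le:null} gives \eqref{est}.
\end{proof}

\begin{theorem}\label{th:two}
Let $m=2$ and $N\ge1$.
\begin{enumerate}
\item[\rm(i)] If $\A$ is constant and $\kappa\ge0$, then \eqref{def} is equivalent to \eqref{alg}, with the same $\kappa$.
\item[\rm(ii)] Let $K$ be a compact set of tensors satisfying \eqref{alg} with some $\kappa>0$. There is $\delta>0$ such that every measurable $\A:\R^N\to K$ with $[\A]_\infty\le\delta$ defines a strictly $L^\Phi$-dissipative operator in every $\Om$.
\item[\rm(iii)] Let $\A$ be bounded on $\R^N$, with $[\A]_\rho\to0$ as $\rho\to0$. The inequality $\J(v)\ge c\|\nabla v\|^2-C\|v\|^2$ holds on $[H^1(\R^N)]^2$ for some $c,C>0$ if and only if \eqref{alg} holds almost everywhere with some $\kappa>0$.
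\end{enumerate}
\end{theorem}
\begin{proof}
The necessity statements follow from Lemmas \ref{le:red} and \ref{le:nec}. For sufficiency, extend $v$ by zero outside $\Om$ and use \eqref{est} and Lemma \ref{le:red}. In (i) we have $[\A]_\infty=0$, and we let $\ep\to0$. In (ii) take $\ep=\kappa/2$, $\rho=\infty$ and $\delta=\kappa/(4C)$. In (iii) let $K$ be the essential range of $\A$, take $\ep=\kappa/2$, and choose $\rho$ small.
\end{proof}

Lemma \ref{le:kant} makes the criterion explicit for symmetric symbols.

\begin{corollary}
Let $m=2$, let $\A$ be constant, and let $S(\xi)$ be symmetric and positive definite for $\xi\ne0$. Then $A$ is $L^\Phi$-dissipative if and only if
\[
\LA_\infty^2\le\min_{|\xi|=1}\frac{4\det S(\xi)}{(\tr S(\xi))^2} .
\]
It is strictly $L^\Phi$-dissipative if and only if this inequality is strict.
\end{corollary}

For a homogeneous anisotropic planar material, $S(\xi)$ is the acoustic tensor. The range of dissipativity is thus determined by the largest ratio of the two wave speeds in a common direction.

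\section{Measurable coefficients when $N=2$}\label{s4}

In the plane, no assumption on the oscillation of the coefficients is needed.

\begin{theorem}\label{th:plane}
Let $N=m=2$, let $K$ be a compact set of tensors, and let $\kappa\ge0$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] Inequality \eqref{def} holds for every measurable $\A:\Om\to K$.
\item[\rm(b)] Inequality \eqref{def} holds for every periodic laminate made of two elements of $K$, which may coincide.
\item[\rm(c)] For all $\om\in S^1$, $\ell\in I_\vf$, $\A,\B\in K$, and all matrices with $\det F+\det G=0$,
\[
Q_\A(\om,\ell;F)+Q_\B(\om,\ell;G)\ge\kappa(|F|^2+|G|^2).
\]
\item[\rm(d)] For all $\om\in S^1$ and $\ell\in I_\vf$ there is $t\in\R$ such that
\[
Q_\A(\om,\ell;F)+2t\det F\ge\kappa|F|^2\qquad\text{for all }\A\in K,\ F\in\R^{2\times2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{le:red} we may replace \eqref{def} by \eqref{D}. Clearly (a) implies (b).

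\emph{(b) implies (c).} Suppose (c) fails. By continuity we may assume that it fails with $\ell=\LA(\varrho)$ for some $\varrho>0$. Put $q_\A(F)=Q_\A(\om,\ell;F)-\kappa|F|^2$, so that
\[
q_\A(F)+q_\B(G)<0 .
\]
If $\det F=\det G=0$, then $\A$ or $\B$ violates \eqref{alg}, and Lemma \ref{le:nec} contradicts (b).

Otherwise, the quadratic polynomial $s\mapsto\det(F-sG)$ has real roots whose product is $\det F/\det G=-1$. Call them $s$ and $-1/s$, and put $\theta=s^2/(1+s^2)$. The two matrices
\[
\theta F+(1-\theta)sG=\theta(F+G/s)\qquad\text{and}\qquad F-sG
\]
are singular. Write them as $a\otimes\xi$ and $b\otimes\xi'$, respectively. Then
\begin{equation}\label{split}
F=a\otimes\xi+(1-\theta)\,b\otimes\xi',\qquad sG=a\otimes\xi-\theta\,b\otimes\xi' .
\end{equation}
Since $\det F\neq0$, the vectors $\xi$ and $\xi'$ are linearly independent.

Let $\sigma$ be a $1$-periodic Lipschitz function with $\sigma'=1-\theta$ on $(0,\theta)$ and $\sigma'=-\theta$ on $(\theta,1)$. Consider the laminate equal to $\A$ where $\sigma'(\xi'\cdot x/\ep^3)>0$ and to $\B$ elsewhere. With $\chi\not\equiv0$ and $\zeta$ as in Lemma \ref{le:nec}, put
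\[
v_\ep=\varrho\,\zeta\,\om+\ep\chi\Big(a\sin\frac{\xi\cdot x}{\ep^2}+\ep\,b\cos\frac{\xi\cdot x}{\ep^2}\ \sigma\Big(\frac{\xi'\cdot x}{\ep^3}\Big)\Big).
\]
Then $v_\ep\to\varrho\om$ uniformly on the support of $\chi$, and
\[
\ep\nabla v_\ep=\chi\cos\frac{\xi\cdot x}{\ep^2}\,\Big(a\otimes\xi+\sigma'\Big(\frac{\xi'\cdot x}{\ep^3}\Big)b\otimes\xi'\Big)+O(\ep).
\]
By \eqref{split}, the last bracket equals $F$ in the first material and $sG$ in the second. We average in the independent variables $\xi\cdot x$ and $\xi'\cdot x$, and use $(1-\theta)s^2=\theta$. This gives
\[
\lim_{\ep\to0}\ep^2\big(\J(v_\ep)-\kappa\|\nabla v_\ep\|^2\big)=\frac\theta2\big(q_\A(F)+q_\B(G)\big)\int\chi^2dx<0,
\]
which contradicts (b).

\emph{(c) implies (d).} Fix $\om$ and $\ell$, and let $q=\min_{\A\in K}q_\A$. By (c),
\[
\sup_{\det F=1}\big(-q(F)\big)\le\inf_{\det G=-1}q(G).
\]
Both sides are therefore finite, and we choose $2t$ between them. By homogeneity, $q(F)+2t\det F\ge0$ when $\det F\ne0$. By continuity this holds for all $F$.

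\emph{(d) implies (a).} Let $\ep>0$. Take a partition of unity $\{\tau_j\}$ as in the proof of Theorem \ref{th:est}, and take the number $t_j$ given by (d) at one point of each support. With $\tau=\sum t_j\tau_j$ we have
\[
Q_\A(\om,\ell;F)+2\tau(\om,\ell)\det F\ge(\kappa-\ep)|F|^2
\]
for all $\A\in K$ and all $\om,\ell,F$. By Lemma \ref{le:null} with $f=1$, the second term on the left integrates to zero along any $v\in[\Ho(\Om)]^2$. Hence $\J(v)\ge(\kappa-\ep)\|\nabla v\|^2$, and we let $\ep\to0$.
\end{proof}

\begin{remark}
Let $K$ consist of all rotations of one elasticity tensor $\A$, so that (a) concerns all planar polycrystals of a given crystal. Then (d) says that, for each $\ell$, one number $t$ serves for $\A$ and for all $\om$. For the single crystal, $t$ is allowed to depend on $\om$.
\end{remark}

\section{Elasticity}\label{s5}

Let $K$ be a compact subset of $\{(\la,\mu):\mu>0,\ \la+2\mu>0\}$. Define $\Gamma(K)$ as the maximum, over $(\la,\mu),(\la',\mu')\in K$, of the three numbers
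\[
\frac{|\mu-\mu'|}{\mu+\mu'},\qquad
\frac{|\la+\mu'|}{\la+2\mu+\mu'},\qquad
\frac{|\la-\la'|}{\la+2\mu+\la'+2\mu'} .
\]

\begin{theorem}\label{th:lame}
Let $\Om\subset\R^2$. The operator \eqref{lame}, acting on real displacements, is $L^\Phi$-dissipative for all measurable $(\la,\mu):\Om\to K$ if and only if
\begin{equation}\label{gam}
\LA_\infty^2\le1-\Gamma(K)^2 .
\end{equation}
These operators are strictly $L^\Phi$-dissipative with a common constant if and only if the inequality is strict. If $\la+\mu\ge0$ on $K$, then \eqref{gam} coincides with \eqref{twopt}.
\end{theorem}
\begin{proof}
We check condition (d) of Theorem \ref{th:plane}. Here
\[
\lan\A F,F\ran=\la(\tr F)^2+\mu|F|^2+\mu\tr(F^2).
\]
By isotropy we may take $\om=e_1$. Put $s=\sqrt{1-\ell^2}$. From \eqref{sym},
\begin{equation}\label{blocks}
\begin{aligned}
Q_\A(e_1,\ell;F)+2t\det F={}&(\la+2\mu)(s^2F_{11}^2+F_{22}^2)+2(\la+t)F_{11}F_{22}\\
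&+\mu(s^2F_{12}^2+F_{21}^2)+2(\mu-t)F_{12}F_{21}.
\end{aligned}
\end{equation}
This form is nonnegative if and only if
\begin{equation}\label{int}
|t+\la|\le s(\la+2\mu),\qquad|t-\mu|\le s\mu .
\end{equation}
The conditions are most restrictive for $\ell^2=\LA_\infty^2$.

As $(\la,\mu)$ runs over $K$, \eqref{int} describes a family of compact intervals for $t$. They have a common point if and only if any two of them meet. Two intervals meet when the distance between their centres does not exceed the sum of their radii. This is exactly the condition $s\ge\Gamma(K)$, that is, \eqref{gam}.

If $s>\Gamma(K)$, choose $t$ satisfying \eqref{int} with $\Gamma(K)$ in place of $s$. Then \eqref{blocks} is positive definite, uniformly on $K$. Conversely, if (d) holds with $\kappa>0$, then all the inequalities \eqref{int} are strict, and compactness gives $s>\Gamma(K)$.

Finally, let $\la+\mu\ge0$ and $0\le s\le1$. The two inequalities \eqref{int} then reduce to
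\[
(1-s)\mu\le t\le s(\la+2\mu)-\la .
\]
A common $t$ exists if and only if $(1-s)\mu_+\le s(\la+2\mu)-\la$ on $K$. This is \eqref{twopt}.
\end{proof}

\begin{corollary}
Let $\mu>0$ be constant and let $\la\ge-\mu$ be any bounded measurable function. The planar operator \eqref{lame}, acting on real displacements, is strictly $L^\Phi$-dissipative if and only if \eqref{one} holds. It is $L^\Phi$-dissipative if and only if \eqref{one} holds with $\le$ in place of $<$.
\end{corollary}
\begin{proof}
For sufficiency, apply Theorem \ref{th:lame} to the essential range of $(\la,\mu)$. Necessity follows from Lemmas \ref{le:kant} and \ref{le:nec}, because the eigenvalues of $S(\xi)$ are $\mu|\xi|^2$ and $(\la+2\mu)|\xi|^2$.
\end{proof}

\begin{remark}
Suppose the Poisson ratio $\nu<1/2$ is constant, and let $M=\max_K\mu/\min_K\mu$. Then
\[
\Gamma(K)=\frac{2\nu+(1-2\nu)M}{2-2\nu+(1-2\nu)M}.
\]
This increases strictly with $M$, whereas \eqref{one} does not depend on $M$. For example, let $\la=\mu\in\{1,9\}$. Condition \eqref{one} reads $\LA_\infty^2<3/4$, and \eqref{gam} reads $\LA_\infty^2\le11/36$. For $p=6$ we have $\LA_\infty^2=4/9$. So \eqref{one} holds, and yet a laminate of these two materials is not $L^6$-dissipative.
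\end{remark}

\section{Systems of three or more equations}\label{s6}

In this section $\vf(s)=s^{p-2}$ and $\ell=2/p-1$. We identify $\R^2$ with $\C$ and put $\de=\frac12(\de_1-i\de_2)$ and $\bar\de=\frac12(\de_1+i\de_2)$.

For $|\gamma|<1$ consider the symmetric system of three real equations, for $v=(f,g)\in\R\times\C$, defined by the form
\begin{equation}\label{q}
\mathfrak q(\nabla v)=|\de f|^2+|\de g|^2+2\gamma\re(\de f\,\de g).
\end{equation}
For $\eta=(\alpha,\beta)\in\R\times\C$ we have
\[
4\,\mathfrak q(\eta\otimes\xi)=|\xi|^2|\eta|^2+2\gamma\alpha\re(\beta\bar\xi^{\,2}).
\]
Hence the eigenvalues of $4S(\xi)$ are $|\xi|^2$ and $(1\pm\gamma)|\xi|^2$. By Lemma \ref{le:kant}, condition \eqref{alg} holds with some $\kappa>0$ if $\ell^2<1-\gamma^2$. We denote the mean value of a periodic function by $\mathbf M$.

\begin{lemma}\label{le:waves}
Let $0<|\gamma|<1$ and $\ell^2=1-\gamma^2$. There is a smooth, doubly periodic, nowhere vanishing field $v:\R^2\to\R\times\C$ such that, for the system \eqref{q},
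\[
\mathbf M\big[Q(v/|v|,\ell;\nabla v)\big]<0 .
\]
\end{lemma}
\begin{proof}
Let $r=|v|$. Since $P_{v/r}\nabla v=(v/r)\otimes\nabla r$, formula \eqref{sym} gives
\begin{equation}\label{sq}
Q=|\de g+\gamma\bar\de f|^2+(1-\gamma^2)\Big(|\de f|^2-|\de r|^2-\frac{2\gamma}{r^2}\re\big(fg(\de r)^2\big)\Big).
\end{equation}
Let $\xi_1,\xi_2,\xi_3$ be the cube roots of unity, viewed also as vectors of $\R^2$. Put $c_j=\cos(\xi_j\cdot x)$, $s_j=\sin(\xi_j\cdot x)$, and
\[
a=\sum_jc_j,\qquad b=-\gamma\sum_j\xi_j^2c_j,\qquad f=1+\ep a,\qquad g=\ep b .
\]
Since $\de c_j=-\frac12\bar\xi_js_j$ and $\bar\de c_j=-\frac12\xi_js_j$, we have $\de b=-\gamma\bar\de a$. So the first term of \eqref{sq} vanishes. Moreover $r=1+\ep a+\frac12\ep^2|b|^2+O(\ep^3)$ in $C^1$. Therefore
\[
Q=-(1-\gamma^2)\,\ep^3\re\big(\bar\de a\,\de|b|^2+2\gamma\,b\,(\de a)^2\big)+O(\ep^4).
\]

A product of three of the functions $c_j,s_j$ can have nonzero mean only if the three indices are distinct. Since $\xi_1+\xi_2+\xi_3=0$, for distinct indices we have
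\[
\mathbf M[c_ic_jc_k]=\tfrac14,\qquad\mathbf M[c_is_js_k]=-\tfrac14,\qquad\xi_i^2\,\bar\xi_j\bar\xi_k=1 .
\]
Also $\de\bar\de a=-a/4$ and $|b|^2=\gamma^2\big(\sum_jc_j^2-\sum_{i<j}c_ic_j\big)$. Integrating by parts in the first mean, we find
\[
\mathbf M\big[\bar\de a\,\de|b|^2\big]=\tfrac14\mathbf M\big[a|b|^2\big]=-\tfrac3{16}\gamma^2,
\qquad
\mathbf M\big[b(\de a)^2\big]=6\cdot\tfrac\gamma{16}=\tfrac38\gamma .
\]
Thus
\[
\mathbf M[Q]=-\tfrac9{16}\gamma^2(1-\gamma^2)\,\ep^3+O(\ep^4),
\]
which is negative for small $\ep>0$.
\end{proof}

\begin{theorem}\label{th:three}
Let $1<p<\infty$, $p\ne2$. Condition \eqref{alg} with $\kappa=0$ implies $L^p$-dissipativity for all systems of $m$ real equations in $\R^N$ with constant coefficients if and only if $m\le2$ or $N=1$. In all other cases there is a symmetric system with constant coefficients which satisfies \eqref{alg} with some $\kappa>0$ and is not $L^p$-dissipative in any open set.
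\end{theorem}
\begin{proof}
If $m=1$ or $N=1$, every matrix has rank at most one, so \eqref{alg} makes the integrand of $\J$ nonnegative. The case $m=2$ is Theorem \ref{th:two}.

Let $N\ge2$ and $m\ge3$. Take the field $v$ of Lemma \ref{le:waves} for $\gamma=\sqrt{1-\ell^2}$. Keeping $v$ fixed, decrease $\gamma$ slightly, so that the mean stays negative and $\ell^2<1-\gamma^2$.

Extend \eqref{q} to $\R^{m\times N}$ by adding $\frac14F_{ih}^2$ for all pairs with $i>3$ or $h>2$. The eigenvalues of $4S(\xi)$ lie between $(1-\gamma)|\xi|^2$ and $(1+\gamma)|\xi|^2$, so \eqref{alg} holds with some $\kappa>0$. Regard $v$ as a field on $\R^N$, independent of the additional variables and with zero additional components. This does not change $Q$.

Let $0\le\chi\in C_0^\infty(\R^N)$, $\chi\not\equiv0$, and put $v_R(x)=\chi(x/R)v(x)$. Where $v_R\ne0$, it has the same direction as $v$, and $\nabla v_R=\chi(x/R)\nabla v+O(1/R)$. Hence
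\[
\J(v_R)=R^N\Big(\mathbf M[Q]\int\chi^2dx+o(1)\Big)<0
\]
for large $R$. A dilation and a translation place the support in any given open set, and preserve the sign of $\J$. Lemma \ref{le:red} completes the proof.
\end{proof}

The system \eqref{q} is contained in the complexification of planar elasticity.

\begin{theorem}\label{th:complex}
Let $\la,\mu$ be constants with $\mu>0$, $\la+2\mu>0$ and $\la+\mu\ne0$. Put $\gamma=(\la+\mu)/(\la+3\mu)$. There is $\delta>0$ such that the planar Lam\'e operator, acting on $\C^2$-valued displacements, is not $L^p$-dissipative when
\[
1-\gamma^2-\delta<(1-2/p)^2\le1-\gamma^2 .
\]
\end{theorem}
\begin{proof}
Since the coefficients are constant, the operator is defined by the form $\mu|\nabla w|^2+(\la+\mu)|\dive w|^2$. The map
\[
(f,g)\mapsto w=2^{-1/2}\big(f+\bar g,\ -i(f-\bar g)\big)
\]
is a real linear isometry of $\R\times\C$ into $\C^2$. It satisfies $\dive w=\sqrt2\,(\de f+\overline{\de g})$. Let $D=|\de g|^2-|\bar\de g|^2$ be the Jacobian of $g$. Then $|\nabla w|^2=4|\de f|^2+4|\de g|^2-2D$, and so
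\[
\mu|\nabla w|^2+(\la+\mu)|\dive w|^2=2(\la+3\mu)\,\mathfrak q(\nabla v)-2\mu D .
\]
This identity is algebraic in $\nabla v$. The form $D$ vanishes on matrices of rank one, and its integral is zero when $g$ has compact support. By \eqref{sym}, the functional $\J(w)$ of the Lam\'e operator is therefore $2(\la+3\mu)$ times the functional $\J(v)$ of \eqref{q}.

We have $0<|\gamma|<1$. Take $v$ from Lemma \ref{le:waves}. Its mean stays negative when $\ell^2$ is slightly smaller than $1-\gamma^2$. Cutting off as in Theorem \ref{th:three} gives $\J(w)<0$.
\end{proof}

\section{Some applications}\label{s7}

\subsection{Random composites}

Assign independent, identically distributed tensors to the unit squares of the lattice $\mathbb Z^2$. Assume that their law has compact support $K$, and let $A$ be the resulting system of two equations in $\Om=\R^2$.

\begin{theorem}
If condition {\rm(d)} of Theorem \ref{th:plane} holds with $\kappa=0$, then $A$ is almost surely $L^\Phi$-dissipative. Otherwise it is almost surely not $L^\Phi$-dissipative. For isotropic constituents the criterion is \eqref{gam}.
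\end{theorem}
\begin{proof}
The first statement is contained in Theorem \ref{th:plane}. Suppose (d) fails. The proof of that theorem gives a laminate $\A_0$ with values in $K$, and a Lipschitz field $v$ supported in the unit square, such that $\J(v)<0$. Since $\nabla v$ is bounded, this inequality persists for all coefficients close to $\A_0$ in $L^1$ of the square.

For large $n$, divide the unit square into $n^2$ equal squares, and replace $\A_0$ on each by its value at the centre. There is $\delta>0$ such that $\J(v)<0$ for every coefficient uniformly within $\delta$ of this pattern. Since $K$ is the support of the law, a given $n\times n$ block of the lattice reproduces the dilated pattern to within $\delta$ with positive probability. Disjoint blocks are independent, so almost surely some block does. In the plane, $\J$ is unchanged when $v$ and the coefficients are dilated together. Lemma \ref{le:red} gives the result.
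\end{proof}

\subsection{Decay of solutions}

\begin{theorem}
Let $\Om\subset\R^2$ be any open set, and let $(\la,\mu):\Om\to K$ be measurable. Assume that $\Gamma(K)<1$ and that \eqref{gam} holds. Then the energy solution of $u'=Eu$, with zero Dirichlet data and a real initial value $u_0\in[L^2(\Om)]^2$, satisfies
\[
\int_\Om\Phi(|u(\tau)|)\,dx\le\int_\Om\Phi(|u_0|)\,dx\qquad\text{for all }\tau>0 .
\]
\end{theorem}
\begin{proof}
Theorem \ref{th:lame} with $\vf=1$ shows that the form of $-E$ is coercive. So $u$ is continuous on $[0,\infty)$ with values in $L^2$, and is $C^1$ on $(0,\infty)$ with values in $\Ho$.

Let $\vf_n(s)=\vf(\min\{\max\{s,1/n\},n\})$, with corresponding function $\Phi_n$. Both $\vf_n(|u|)u$ and $v=\sqrt{\vf_n(|u|)}\,u$ belong to $[\Ho(\Om)]^2$. Identity \eqref{chain} holds almost everywhere for $\vf_n$, with $\LA(|v|)$ replaced by a value in $I_\vf\cup\{0\}$. By \eqref{blocks} and \eqref{int}, one constant $t$ serves for all these values. Hence
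\[
\frac d{d\tau}\int_\Om\Phi_n(|u|)\,dx=-\int_\Om\lan\A\nabla u,\nabla(\vf_n(|u|)u)\ran\,dx\le2t\int_\Om\det\nabla v\,dx=0 .
\]
Since $s\vf(s)\to0$ as $s\to0$, we have $\Phi_n\to\Phi$ uniformly on bounded intervals. Fatou's lemma gives the claim when $u_0$ is bounded and has bounded support. The general case follows by truncating $u_0$ and using Fatou's lemma again.
\end{proof}

\end{document}
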